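# Approximating weighted feedback vertex set in parallel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider parallel algorithms for the minimum weight feedback vertex set problem in undirected graphs. Sequential 2-approximations have been known since the 1990s, and no smaller constant is achievable in polynomial time under the unique games conjecture. These algorithms select vertices one at a time and then discard redundant vertices one at a time. We obtain a deterministic $(2+\epsilon)$-approximation with polynomial work and $O(\epsilon^{-3}\log^5(N/\epsilon))$ depth, for arbitrary nonnegative weights, where $N$ is the size of the graph. With randomization the work is nearly linear. The same algorithm gives a deterministic semi-streaming $(2+\epsilon)$-approximation in $O(\epsilon^{-1}\log(N/\epsilon))$ passes.

## 1 Introduction

Vertex cover and feedback vertex set are two of the most basic deletion problems in graphs. In both we are given an undirected graph $G=(V,E)$ with weights $w:V\to\mathbb{R}_{\ge 0}$, and we want to delete a set of vertices of minimum weight. A **vertex cover** must leave no edges, and a **feedback vertex set** must leave no cycles. The second problem contains the first, as one sees by doubling every edge. It also has applications of its own, such as finding loop cutsets for Bayesian inference [2].

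In the sequential setting the two problems have the same constant approximation ratio. Bar-Yehuda, Geiger, Naor and Roth [2] gave a logarithmic approximation for weighted feedback vertex set. Becker and Geiger [3] and Bafna, Berman and Fujito [1] improved the ratio to 2, and Chudak, Goemans, Hochbaum and Williamson [8] interpreted both algorithms as primal-dual methods. Assuming the unique games conjecture, any constant below 2 is NP-hard already for vertex cover [11].

Vertex cover is also well understood in parallel. Khuller, Vishkin and Young [12] gave a deterministic $(2+\epsilon)$-approximation in polylogarithmic depth, and Koufogiannakis and Young [13] gave a randomized 2-approximation. Set cover likewise has parallel algorithms that essentially match the sequential ratio [4]. All of these algorithms work from an explicit list of the objects to be covered. Feedback vertex set has exponentially many cycles to cover, and the natural covering LP has a logarithmic integrality gap.

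The 2-approximations overcome this gap by pruning their solution until it is minimal. Pruning amounts to finding a maximal induced forest, a task whose parallelizability was doubted in early work [6, 7]. The general method of Karp, Upfal and Wigderson [9] takes $O(\sqrt n)$ rounds for it. We are not aware of any published constant factor approximation for feedback vertex set in general graphs with polylogarithmic depth.

We show that the sequential ratio can be matched up to $\epsilon$. Our model is the CRCW PRAM with unit cost arithmetic. Graphs may have parallel edges, and two parallel edges form a cycle. Let $n=|V|$, $m=|E|$ and $N=n+m$, and let $\mathrm{OPT}$ be the minimum weight of a feedback vertex set.

**Theorem 1.1.** *Let $G$ be an undirected graph with nonnegative vertex weights, and let $\epsilon\in(0,1]$. A feedback vertex set of weight at most $(2+\epsilon)\mathrm{OPT}$ can be computed*

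- *deterministically, with $O(\epsilon^{-3}\log^5(N/\epsilon))$ depth and $\mathrm{poly}(N/\epsilon)$ work;*
- *by a Las Vegas algorithm that, with high probability, has the same depth and $\epsilon^{-5}N\,\mathrm{polylog}(N/\epsilon)$ work.*

**Remark 1.2.** The bounds do not depend on the weights. For weights given in binary, all numbers in the algorithm have polynomially many bits. Hence a $(2+\epsilon)$-approximation is computable in NC, even for $\epsilon=1/\mathrm{polylog}(N)$. We do not obtain a ratio of exactly 2.

The algorithm also applies when the edges arrive in a stream and the vertex weights are held in memory.

**Theorem 1.3.** *There is a deterministic streaming algorithm that computes a feedback vertex set of weight at most $(2+\epsilon)\mathrm{OPT}$ in $O(\epsilon^{-1}\log(N/\epsilon))$ passes, while storing $O(n/\epsilon)$ edges and $O(n)$ numbers.*

### 1.1 Overview of techniques

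Recall the algorithm of Becker and Geiger. It keeps the graph free of vertices of degree less than 2. Every remaining vertex pays towards its weight at a rate equal to its current degree, and a vertex that has paid in full is selected and deleted. When no vertices remain, the selected vertices are examined in reverse order and each redundant one is discarded. The analysis rests on one inequality: in a graph of minimum degree at least 2, a minimal feedback vertex set has at most twice the total degree of any other feedback vertex set.

The forward pass is the easier one to parallelize. Degrees only decrease, so every vertex pays at a nonincreasing rate. If we advance the clock by a factor of $1+\delta$ without updating the graph, then no vertex overpays by more than a factor of $1+\delta$. A logarithmic number of such steps suffices.

The backward pass cannot be skipped. On a cycle with unit weights, for example, the forward pass selects every vertex at once. Our main observation is that most of the difficulty of the backward pass can be skipped. Each redundant vertex weakens the degree inequality by an additive 2, *whatever its degree*. A redundant vertex of degree more than $1/\delta$ can therefore stay in the solution, at a cost of a $2\delta$ fraction of its own degree.

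It remains to prune vertices of degree at most $1/\delta$. Here a largest set of vertices that can be returned to the forest can be approximated within a factor of $O(\delta^{-2}\log N)$ by maximal independent set computations. Each use of this approximation shrinks the residual optimum geometrically, so repeating it soon gives a maximal set.

### 1.2 Further discussion and related work

The degree-proportional payments and the counting argument in Section 2 come from the sequential algorithms [1, 3, 8]. We add the accounting for redundant vertices. Relaxing tightness by a factor of $1+\delta$ to parallelize a primal-dual method goes back at least to [12], and geometrically growing dual variables were used for facility location by Blelloch and Tangwongsan [5]. The pruning routine in Section 3 is a variant of star contraction, in the spirit of random mating [15]. It replaces the coin flips with the polynomial set system of Kautz and Singleton [10].

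Chen [6] and Chen and He [7] gave parallel algorithms for maximal induced forests in special classes of graphs, including planar graphs and graphs without long induced paths. Our routine places no restriction on the graph and instead bounds the degrees of the vertices to be added.

**Organization.** Section 2 proves the degree inequality for solutions that are not minimal. Section 3 gives the pruning routine. Section 4 presents the algorithm and bounds its approximation ratio. Section 5 supplies the implementation details and completes the proofs of both theorems.

**Notation.** A vertex with a loop belongs to every solution and can be removed at the outset, so we assume there are no loops. For a graph $H$ and a vertex set $S$, we write $d_H(v)$ for the degree of $v$ and $d_H(S)=\sum_{v\in S\cap V(H)}d_H(v)$. A vertex set is **acyclic** if it induces a forest. The **core** of $H$, denoted $\mathrm{core}(H)$, is the largest induced subgraph of minimum degree at least 2. It contains every cycle of $H$, and it is empty if and only if $H$ is a forest.

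## 2 Nearly minimal feedback vertex sets

Let $F$ be a feedback vertex set of $H$. A vertex $v\in F$ is **essential** if some cycle of $H$ meets $F$ only in $v$, and **redundant** otherwise. The case $u=0$ of the following lemma is the inequality of Becker and Geiger.

**Lemma 2.1.** *Let $H$ have minimum degree at least 2. Let $F$ and $F^*$ be feedback vertex sets of $H$, and let $u$ be the number of redundant vertices of $F$. Then*
$$d_H(F)\le 2\,d_H(F^*)+2u .$$

*Proof.* Let $H$ have $n'$ vertices and $m'$ edges. Deleting $F^*$ removes at most $d_H(F^*)$ edges and leaves a forest on $n'-|F^*|$ vertices. Thus
$$d_H(F^*)\ge m'-n'+|F^*|. \tag{1}$$

Suppose the forest $H-F$ has $c$ trees. Let $e_1$ be the number of edges with exactly one endpoint in $F$, and $e_2$ the number with both endpoints in $F$. Then $m'=(n'-|F|-c)+e_1+e_2$, and so
$$d_H(F)=e_1+2e_2=2(m'-n')+2|F|+2c-e_1. \tag{2}$$

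We now bound $e_1$ from below. Each essential vertex $v$ lies on a cycle whose other vertices form a path in $H-F$. Hence $v$ has two edges to a single tree, and we assign $v$ to one such tree. Let $c'$ be the number of trees that are assigned at least one vertex. Choosing one assigned vertex for each of these trees gives $c'$ vertex-disjoint cycles, so $c'\le|F^*|$.

The assigned vertices account for $2(|F|-u)$ distinct edges into these $c'$ trees. Each of the other $c-c'$ trees has at least two edges to $F$, because a tree on $s$ vertices has total degree at least $2s$ in $H$ and only $s-1$ internal edges. Therefore
$$e_1\ge 2(|F|-u)+2(c-c'). \tag{3}$$
We conclude that
$$d_H(F)\overset{(a)}{\le}2(m'-n')+2c'+2u\overset{(b)}{\le}2(m'-n'+|F^*|)+2u\overset{(c)}{\le}2\,d_H(F^*)+2u,$$
where (a) substitutes (3) into (2), (b) uses $c'\le |F^*|$, and (c) is (1). $\square$

We call a feedback vertex set **$k$-minimal** in $H$ if each of its redundant vertices has degree more than $k$ in $H$.

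**Corollary 2.2.** *Let $H$ have minimum degree at least 2, and let $k>2$. If $F$ is $k$-minimal in $H$ and $F^*$ is any feedback vertex set of $H$, then*
$$d_H(F)\le\frac{2}{1-2/k}\,d_H(F^*).$$

*Proof.* We have $u\le d_H(F)/k$. Substitute this into Lemma 2.1 and rearrange. $\square$

## 3 Extending a forest by vertices of low degree

In this section we are given a graph $H$, an acyclic set $A$, and a set $L$ of **candidates**. The candidates lie outside $A$ and have degree at most $k$ in $H$. We want an inclusion-wise maximal set $X\subseteq L$ such that $A\cup X$ is acyclic.

We first simplify the input. Delete all vertices outside $A\cup L$. Subdivide each edge that joins two candidates, and put the new vertex in $A$. A new vertex can lie on a cycle only when both of its neighbors are present, so the subdivision does not change which sets $X$ are feasible. From now on no two candidates are adjacent. Assume the resulting graph has at most $N\ge 2$ vertices, numbered from $0$.

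By a **tree** we mean a component of the forest induced by $A$. For a candidate $v$, let $\Gamma(v)$ be the set of trees adjacent to $v$. A candidate with two edges to the same tree is **blocked**. It cannot be added to $A$ or to any superset of $A$.

Let $\mathcal C$ be a set of trees, which we call **centers**. An unblocked candidate is **eligible** for $\mathcal C$ if it is adjacent to at most one center. Two eligible candidates **conflict** if they are adjacent to a common tree that is not a center. A **$\mathcal C$-packing** is a set of eligible candidates with no conflicts.

**Lemma 3.1.** *If $P$ is a $\mathcal C$-packing, then $A\cup P$ is acyclic.*

*Proof.* Contract each tree to a node. It suffices to show that the resulting bipartite graph between $P$ and the trees has no cycle. The graph is simple because no vertex of $P$ is blocked. Every tree that is not a center has degree at most 1, so it lies on no cycle. After we remove these trees, every vertex of $P$ has degree at most 1. $\square$

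We choose the centers from a small explicit family. Let $\ell=\lceil\log_2N\rceil$, and let $q$ be a prime with $2k\ell\le q\le 4k\ell$. For a tree $T$, let $h_T$ be the polynomial over $\mathbb F_q$ whose coefficients are the $\ell$ binary digits of the smallest vertex number in $T$. Distinct trees receive distinct polynomials of degree less than $\ell$. For $x,y\in\mathbb F_q$, let
$$\mathcal C_{x,y}=\{T: h_T(x)=y\}.$$

> **extend-forest**$(H,A,L,k)$
>
> 1. Simplify the input as above, and set $X\leftarrow\emptyset$.
> 2. Repeat:
>    - A. Compute the trees of $A$, and remove the blocked candidates from $L$.
>    - B. If $L=\emptyset$, return $X$.
>    - C. For all $x,y\in\mathbb F_q$ in parallel, compute a maximal $\mathcal C_{x,y}$-packing.
>    - D. Let $P$ be the largest of these packings. Add $P$ to $A$ and to $X$, and remove it from $L$.

**Lemma 3.2.** *Fix an iteration, and let $\nu$ be the maximum size of a set $X^*\subseteq L$ such that $A\cup X^*$ is acyclic. Then the packing $P$ chosen in step D satisfies*
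$$|P|\ge\frac{\nu}{2q(k+1)}.$$

*Proof.* Fix such a set $X^*$ of size $\nu$. After contracting the trees, the bipartite graph between $X^*$ and the trees is a forest. Root each component that contains a tree at one of its trees. Then each $v\in X^*$ with $\Gamma(v)\neq\emptyset$ has one parent in $\Gamma(v)$, and the other members of $\Gamma(v)$ are its children. No tree is a child of two vertices.

Call $v\in X^*$ **good** for $(x,y)$ if its parent is in $\mathcal C_{x,y}$ and none of its children is. A vertex with $\Gamma(v)=\emptyset$ counts as good for every pair. Good vertices are eligible. The non-centers adjacent to a good vertex are exactly its children, so each non-center is adjacent to at most one good vertex.

Let $v$ have parent $T$. For each child $T'$, the polynomials $h_T$ and $h_{T'}$ agree on fewer than $\ell$ points. There are fewer than $k$ children, so for at least $q-k\ell\ge q/2$ values of $x$, the vertex $v$ is good for $(x,h_T(x))$. Averaging over all $q^2$ pairs, some pair $(x,y)$ has at least $\nu/(2q)$ good vertices.

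Let $P'$ be the maximal packing computed for this pair. Each good vertex either belongs to $P'$ or conflicts with a member of $P'$. A member of $P'$ is adjacent to at most $k$ non-centers, so it conflicts with at most $k$ good vertices. Hence $(k+1)|P'|\ge\nu/(2q)$, and $|P|\ge|P'|$. $\square$

**Theorem 3.3.** *The routine* extend-forest *returns a maximal set $X\subseteq L$ such that $A\cup X$ is acyclic, after $O(k^2\log^2N)$ iterations.*

*Proof.* By Lemma 3.1, the set $A$ stays acyclic. At termination every candidate outside $X$ has been blocked, so $X$ is maximal.

Let $\nu$ and $\nu'$ be the quantity in Lemma 3.2 before and after a packing $P$ is added. Any feasible extension afterwards, together with $P$, was a feasible extension before. Thus
$$\nu'\le\nu-|P|\le\Big(1-\frac{1}{2q(k+1)}\Big)\nu .$$
Initially $\nu\le N$, so $\nu=0$ after $O(qk\log N)=O(k^2\log^2N)$ iterations. At that point every remaining candidate is blocked, and the routine stops. $\square$

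## 4 The primal-dual algorithm in batches

We assume that $G$ has a cycle, since otherwise the empty set is optimal. Let $k=\lceil 9/\epsilon\rceil$ and $\delta=1/k$.

Let $\beta$ be the smallest vertex weight such that $\{v:w(v)\le\beta\}$ is a feedback vertex set. The largest weight in an optimal solution has this property, so $\beta\le\mathrm{OPT}$. We use $\beta$ to make the number of rounds independent of the weights. Below we write $d_i$ for $d_{G_i}$.

> **parallel-fvs**$(G,w,\epsilon)$
>
> 1. Set $Z\leftarrow\{v:w(v)\le\delta\beta/n\}$ and $G_1\leftarrow\mathrm{core}(G-Z)$. Set $p_0(v)\leftarrow0$ for all $v$.
> 2. *(Forward pass.)* For $i=1,2,\dots$, while $G_i$ is not empty:
>    - A. Set $y_i\leftarrow\delta\beta/(nm)$ if $i=1$, and $y_i\leftarrow\delta\,(y_1+\dots+y_{i-1})$ otherwise.
>    - B. Set $p_i(v)\leftarrow p_{i-1}(v)+y_i\,d_i(v)$ for all $v\in V(G_i)$.
>    - C. Set $S_i\leftarrow\{v\in V(G_i):p_i(v)\ge w(v)\}$ and $G_{i+1}\leftarrow\mathrm{core}(G_i-S_i)$.
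> 3. Let $r$ be the number of rounds in step 2, and set $F_{r+1}\leftarrow\emptyset$.
> 4. *(Backward pass.)* For $i=r$ down to $1$:
>    - A. Set $A_i\leftarrow V(G_i)\setminus(F_{i+1}\cup S_i)$ and $L_i\leftarrow\{v\in S_i:d_i(v)\le k\}$.
>    - B. Set $X_i\leftarrow$ extend-forest$(G_i,A_i,L_i,k)$.
>    - C. Set $F_i\leftarrow F_{i+1}\cup(S_i\setminus X_i)$.
> 5. Return $Z\cup F_1$.

If $\beta=0$, then $G_1$ is empty and the algorithm returns a solution of weight 0. We assume $\beta>0$ from here on.

### 4.1 The forward pass

For $v\in V(G_1)$, let
$$p(v)=\sum_{i:\,v\in V(G_i)}y_i\,d_i(v)$$
be the total payment of $v$.

**Lemma 4.1.**

1. *The forward pass has $r=O(k\log(kN))$ rounds.*
2. *Every $v\in S_1\cup\dots\cup S_r$ has $p(v)\ge w(v)$.*
3. *Every $v\in V(G_1)$ has $p(v)\le(1+\delta)w(v)$.*

*Proof.* (1) We have $y_1+\dots+y_i=(1+\delta)^{i-1}\delta\beta/(nm)$. This reaches $\beta$ for some $i=O(k\log(kN))$. If the pass gets that far, then every vertex of $G_i$ has paid at least $\beta$, so $S_i$ contains every vertex of $G_i$ of weight at most $\beta$. By the choice of $\beta$, the graph $G_i-S_i$ is a forest, and $G_{i+1}$ is empty.

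(2) This follows from the definition of $S_i$.

(3) Let $i$ be the last round with $v\in V(G_i)$. If $i=1$, then $p(v)\le y_1m=\delta\beta/n<w(v)$, because $v\notin Z$. If $i>1$, then
$$p(v)\overset{(a)}{=}p_{i-1}(v)+\delta\sum_{j<i}y_j\,d_i(v)\overset{(b)}{\le}(1+\delta)\,p_{i-1}(v)\overset{(c)}{<}(1+\delta)\,w(v).$$
Here (a) is the choice of $y_i$, (b) uses $d_i(v)\le d_j(v)$ for $j<i$, and (c) holds because $v\notin S_{i-1}$. $\square$

### 4.2 The backward pass

**Lemma 4.2.** *For each $i\in\{1,\dots,r+1\}$, the set $F_i$ is a $k$-minimal feedback vertex set of $G_i$, and $F_1\cap V(G_i)=F_i$.*

*Proof.* We prove the first claim by downward induction. It is trivial for the empty graph $G_{r+1}$. Suppose it holds for $i+1$.

Every cycle of $G_i-S_i$ lies in its core $G_{i+1}$, and therefore meets $F_{i+1}$. So $A_i$ is acyclic, and the call to extend-forest is valid. Since $V(G_i)\setminus F_i=A_i\cup X_i$, the set $F_i$ is a feedback vertex set of $G_i$.

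Now let $v\in F_i$ have $d_i(v)\le k$. We show that $v$ is essential. There are two cases.

- Suppose $v\in S_i$. Then $v\in L_i\setminus X_i$. By the maximality of $X_i$, the set $A_i\cup X_i\cup\{v\}$ contains a cycle, and this cycle meets $F_i$ only in $v$.
- Suppose $v\in F_{i+1}$. Then $d_{i+1}(v)\le d_i(v)\le k$, so by induction some cycle of $G_{i+1}$ meets $F_{i+1}$ only in $v$. This cycle avoids $S_i$, so it also meets $F_i$ only in $v$.

For the second claim, note that $F_i\subseteq F_1$ and $F_i\subseteq V(G_i)$. The set $F_1\setminus F_i$ is contained in $S_1\cup\dots\cup S_{i-1}$, which is disjoint from $V(G_i)$. $\square$

### 4.3 The approximation ratio

**Theorem 4.3.** *The algorithm* parallel-fvs *returns a feedback vertex set of weight at most $(2+\epsilon)\mathrm{OPT}$.*

*Proof.* Every cycle of $G-Z$ lies in $G_1$, so $Z\cup F_1$ is a feedback vertex set by Lemma 4.2.

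Let $F^*$ be an optimal solution. For each $i$, the set $F^*\cap V(G_i)$ is a feedback vertex set of $G_i$. We have
$$
\begin{aligned}
w(F_1)&\overset{(a)}{\le}\sum_{v\in F_1}p(v)\overset{(b)}{=}\sum_{i=1}^r y_i\,d_i(F_i)\overset{(c)}{\le}\frac{2}{1-2\delta}\sum_{i=1}^r y_i\,d_i(F^*)\\
&=\frac{2}{1-2\delta}\sum_{v\in F^*\cap V(G_1)}p(v)\overset{(d)}{\le}\frac{2(1+\delta)}{1-2\delta}\,\mathrm{OPT}.
\end{aligned}
$$
Here (a) is Lemma 4.1(2), and (b) exchanges the sums and uses $F_1\cap V(G_i)=F_i$. Step (c) is Corollary 2.2, which applies by Lemma 4.2 and because each $G_i$ is a core. Step (d) is Lemma 4.1(3).

Since $\delta\le1/9$, the factor $2(1+\delta)/(1-2\delta)$ is at most $2+8\delta$. Also $w(Z)\le\delta\beta\le\delta\,\mathrm{OPT}$. The total weight is therefore at most $(2+9\delta)\mathrm{OPT}\le(2+\epsilon)\mathrm{OPT}$. $\square$

## 5 Implementation details

Besides sorting and prefix sums, we use the following known results for graphs of size $N$.

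- Connected components and a spanning forest can be computed deterministically in $O(\log N)$ depth and $O(N\log N)$ work [16, 17]. Within the same bounds one can root a forest and count the marked vertices in every subtree [17].
- A maximal independent set can be computed deterministically in $O(\log^2N)$ depth and polynomial work [14].
- Luby's randomized algorithm [14] proceeds in rounds. Each round gives the remaining vertices random priorities, selects the local minima, and deletes them along with their neighbors. In expectation a round deletes a constant fraction of the remaining edges. Hence a maximal independent set is found within $O(\log(N/\gamma))$ rounds with probability at least $1-\gamma$.

### 5.1 Computing the core

Repeatedly peeling off vertices of degree less than 2 can take linearly many rounds. We use the following standard description of the core instead.

**Lemma 5.1.** *Fix a spanning forest of $H$, and mark the endpoints of all edges outside the forest. Let $K$ be the set of vertices that lie on a forest path between two marked vertices. Then $K$ is the vertex set of $\mathrm{core}(H)$.*

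*Proof.* There are no loops, so a component with a marked vertex has at least two. In such a component, $K$ spans a subtree with at least one edge, and every leaf of this subtree is marked. Each leaf has a non-forest edge to another vertex of $K$. Hence $H[K]$ has minimum degree at least 2.

The vertices outside $K$ are incident only to forest edges. They form trees, each joined to $K$ by at most one edge, so peeling removes all of them. $\square$

Given a spanning forest, subtree counts determine $K$. The core can therefore be computed in $O(\log N)$ depth and nearly linear work.

### 5.2 Depth and work

*Proof of Theorem 1.1.* The approximation ratio is given by Theorem 4.3, and it holds for any choice of maximal packings. Let $\lambda=\log(N/\epsilon)$.

We find $\beta$ by binary search over the sorted weights, with one acyclicity test per step. Each forward round consists of degree computations, arithmetic on each vertex, and one core computation. These costs are dominated by the backward pass.

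The backward pass makes $r=O(k\lambda)$ calls to extend-forest. After subdivision, each call has at most $N$ vertices and $2m$ edges. By Theorem 3.3 there are $O(k^3\lambda^3)$ iterations in total. Each iteration computes connected components and then $q^2=O(k^2\lambda^2)$ maximal packings in parallel.

A maximal packing is a maximal independent set in the conflict graph of the eligible candidates. The deterministic algorithm builds this graph explicitly and uses $O(\lambda^2)$ depth and polynomial work per iteration. The total depth is $O(k^3\lambda^5)$.

The randomized algorithm runs Luby's rounds without building the conflict graph. Each non-center computes the least priority among its remaining eligible neighbors. A candidate is selected if it attains this minimum at all of its non-centers. The selected candidates then flag their non-centers. They are removed, together with all candidates adjacent to a flagged tree.

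Such a round takes $O(\lambda)$ depth and $N\,\mathrm{poly}(\lambda)$ work. By a union bound, with high probability every packing computation ends within $O(\lambda)$ rounds. The depth is again $O(k^3\lambda^5)$, and the work is $k^5N\,\mathrm{poly}(\lambda)$. Finally, $k=O(1/\epsilon)$. $\square$

### 5.3 Streams

*Proof of Theorem 1.3.* One pass counts the edges. In one pass we can also test whether a given vertex set is acyclic, by maintaining a spanning forest of the subgraph it induces. So $O(\log n)$ passes find $\beta$.

The graphs $G_i$ are nested induced subgraphs. We store all of them by recording, for each vertex, the last round in which it appears. A forward round uses one pass to count degrees. It uses a second pass to build a spanning forest of $G_i-S_i$ and mark the endpoints of the other edges, which determines $G_{i+1}$ by Lemma 5.1. The graph $G_1$ is found in the same way. For each selected vertex we also record its degree at the time of selection.

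A backward round uses one pass to load the subgraph induced by $A_i\cup L_i$. This subgraph has at most $(k+1)n$ edges, because $A_i$ is acyclic and the vertices of $L_i$ have degree at most $k$ in $G_i$. A maximal set $X_i$ is then computed in memory.

There are $O(\log n+r)=O(\epsilon^{-1}\log(N/\epsilon))$ passes in all, and Theorem 4.3 gives the ratio. $\square$
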